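\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pol}{\mathscr{P}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\jz}{\langle\zeta\rangle}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[The Borel-Ritt problem for linear PDE]{The Borel-Ritt problem for linear partial differential equations with constant coefficients}
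\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the systems of linear partial differential equations with constant coefficients for which every formal power series solution is the Taylor series of a smooth solution. The base point may be any point of a closed convex semialgebraic set with non-empty interior. The condition is that, on a suitable compactification of each characteristic variety, the part of the divisor at infinity that is not approached by bounded exponential solutions has numerical dimension zero. Explicit criteria follow for several classes of operators. They show that the property depends on lower order terms, even for operators of real principal type, and that it can hold with only finitely many real characteristic directions.
\end{abstract}
\maketitle

\section{Introduction}
Borel \cite{Borel} proved that every formal power series is the Taylor series of a smooth function. Ritt \cite{Ritt} proved that every formal solution of the Cauchy-Riemann equation is the Taylor series, at the vertex of a sector, of a true solution. Here we decide which linear systems with constant coefficients admit a theorem of this kind.

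Call a set $K\subseteq\R^n$ \emph{admissible} if it is closed, convex and semialgebraic, has non-empty interior, and contains $0$. The basic case is $K=\R^n$. Let $\E(K)$ be the space of functions that are smooth on $K$ up to the boundary. For a non-zero polynomial $P$ and $D=-i\partial$ we consider the \emph{Borel map}
\begin{equation}\label{borel}
B:\{u\in\E(K)\,|\,P(D)u=0\}\rightarrow\{\widehat u\in\C[[x]]\,|\,P(D)\widehat u=0\},
\end{equation}
which sends a solution to its Taylor series at $0$. The problem is to find all $P$ and $K$ for which \eqref{borel} is surjective. An equivalent question is whether $P(D)u=f$ can always be solved within the class of functions that are flat at $0$.

For $K=\R^n$ two cases are classical. The map \eqref{borel} is surjective if $P$ is hyperbolic, as one sees by applying Borel's theorem to the Cauchy data. It is not surjective if $P$ is elliptic and $n\geq2$, because all solutions are then analytic. Fassina and Pan proved the latter fact for analytic coefficients, in the following form.

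\begin{theorem}\cite[Theorem 2.9]{FP}
Let $L$ be an elliptic operator of positive order with real analytic coefficients near $0\in\R^n$, $n\geq2$. There is a flat germ $f$ such that $Lu=f$ has no flat solution.
\end{theorem}

The Borel map has also been studied for systems of complex vector fields \cite{BCP,DCL}. For constant coefficients, our problem is the overdetermined Cauchy problem with data at a point. Boiti and Nacinovich \cite{BN} showed that the solvability of such Cauchy problems is equivalent to a Phragm\'en-Lindel\"of principle on the characteristic varieties, so the remaining task is to recognize the varieties on which that principle holds. Geometric answers are known for one equation with data on a hyperplane \cite[Section 12.8]{H2} and for varieties of dimension one \cite{BM}. We are not aware of one for data at a point and varieties of higher dimension.

To state our answer, set
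\begin{equation}\label{defh}
h(\zeta)=\log\sup\{|e^{ix\cdot\zeta}|\,|\,x\in K,\ |x|\leq1\},\qquad\zeta\in\C^n.
\end{equation}
Thus $h(\zeta)=|\im\zeta|$ if $K=\R^n$. Let $V\subseteq\C^n$ be an irreducible variety and let $X$ be a resolution of its projective closure. We call a prime divisor at infinity of $X$ \emph{visible} if, for some $R$, the limit points of $\{\zeta\in V\,|\,h(\zeta)\leq R\}$ are Zariski dense in it. We say that $V$ satisfies $(B_K)$ if $X$ can be chosen so that the sum of the invisible divisors has numerical dimension zero; see Section \ref{sect-prelim}. For a curve this means that all points at infinity are visible. For a surface it means that the invisible curves have a negative definite intersection matrix.

\begin{theorem}\label{intro}
Let $P$ be a non-zero polynomial and let $K$ be admissible. The following assertions are equivalent:
\begin{itemize}
\item[$(i)$] Each irreducible component of $\{\zeta\in\C^n\,|\,P(\zeta)=0\}$ satisfies $(B_K)$.
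\item[$(ii)$] The map \eqref{borel} is surjective.
\item[$(iii)$] Each formal solution is the Taylor series of a smooth solution defined on some neighbourhood of $0$ in $K$.
\item[$(iv)$] For each $f\in\E(K)$ flat at $0$ there is $u\in\E(K)$ flat at $0$ with $P(D)u=f$.
\end{itemize}
\end{theorem}

We prove this for arbitrary systems (Theorem \ref{main}); Cauchy problems with initial sets of positive dimension are not treated. The resulting class of operators is much larger than the hyperbolic one. For instance, an elliptic factor of the principal part can be compensated for by lower order terms.

\begin{corollary}\label{principal}
Let $K=\R^n$, $n\geq2$, and let $P=P_m+P_{m-1}+\cdots$ be the decomposition of $P$ into forms. Suppose that $P_m=ST$, where $S$ is a product of pairwise non-proportional irreducible real forms, each of which changes sign, and $T$ has no zeros in $\R^n\setminus\{0\}$.
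\begin{itemize}
\item[$(i)$] If $T$ is constant, then \eqref{borel} is surjective.
\item[$(ii)$] Let $T$ be non-constant and suppose that $P_{m-1}$ vanishes identically on no irreducible component of $\{S=T=0\}$. Then \eqref{borel} is surjective if and only if $\deg S\geq2$.
\end{itemize}
\end{corollary}

Every operator of real principal type has such a factorization. In particular, for $n\geq3$, Borel's theorem holds for $\Delta\Box+\partial_1^3$, although it fails for $\Delta\Box$.

For forms in three variables the answer is given by a count. Let $b$ be a branch of a curve in $\PP^2(\C)$, that is, a point of its normalization. Parametrize the curve near $b$ by $s\mapsto\theta(s)\in\C^3$, where $s$ is a local coordinate centred at $b$ and one component of $\theta$ is identically $1$. The \emph{order of contact} of $b$ with $\PP^2(\R)$ is
$$
\mu(b)=\inf\{\mu\geq0\,|\,|s|^\mu=O(|\im\theta(s)|)\mbox{ as }s\to0\}\in[0,\infty].
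$$
It is zero if the centre of $b$ is not real and at least $1$ otherwise.

\begin{corollary}\label{ternary}
Let $K=\R^3$ and let $P$ be an irreducible form of degree $m$. Then \eqref{borel} is surjective if and only if $\sum_b\mu(b)>m$, where $b$ runs over the branches of the projective curve $\{P=0\}$.
\end{corollary}

Hence Borel's theorem holds for $\partial_1^2\partial_2^2+\partial_2^2\partial_3^2+\partial_3^2\partial_1^2$. Its symbol is non-negative and has only three real projective zeros, but each of them is the centre of two branches.

The proof of Theorem \ref{intro} has an analytic and a geometric part. Eidelheit's theorem and the fundamental principle, recalled in Section \ref{sect-tools}, reduce the problem to the finite dimensionality of certain spaces of polynomials on $V$. In Section \ref{sect-growth} we describe these spaces by pole orders along the visible divisors. The idea of measuring growth on a real semialgebraic set by divisors on a completion is taken from Plaumann and Scheiderer \cite{PS} and Mondal and Netzer \cite{MN}. Our sets lie in a complex variety, so we have to pass from a real completion to a complex one of half the dimension. Section \ref{sect-main} contains the proof of the main theorem. The corollaries and some further criteria are proved in Section \ref{sect-explicit}.

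\section{Smooth and formal solutions}\label{sect-prelim}
We now fix the notation for systems, make condition $(B_K)$ precise, and state the general theorem.

Let $K$ be admissible. For $r>0$ the set $K_r=\{x\in K\,|\,|x|\leq r\}$ is admissible as well. The space $\E(K)$ consists of the smooth functions on the interior of $K$ all of whose derivatives extend continuously to $K$. It is a Fr\'echet space with the seminorms
$$
\|u\|_{r,N}=\max_{|\alpha|\leq N}\sup_{x\in K_r}|D^\alpha u(x)|,\qquad r>0,\ N\in\N.
$$
By Whitney's theorem, its elements extend to smooth functions on $\R^n$. We write $\E^0(K)$ for the subspace of functions that are flat at $0$. We also set $\jz=(1+|\zeta|^2)^{1/2}$, $e_\zeta(x)=e^{ix\cdot\zeta}$, and
$$
h_r(\zeta)=\sup_{x\in K_r}(-x\cdot\im\zeta).
$$
The function $h=h_1$ is the one from \eqref{defh}. It is non-negative, continuous and semialgebraic. Since $K$ is convex and contains $0$,
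\begin{equation}\label{compare}
\min(1,r)\,h\leq h_r\leq\max(1,r)\,h.
\end{equation}

The ring $\Pol=\C[\zeta_1,\ldots,\zeta_n]$ acts on $\E(K)$ and $\C[[x]]$ by $Q\cdot u=Q(D)u$. For a finitely generated $\Pol$-module $M$ we put
$$
\E_M(K)=\operatorname{Hom}_\Pol(M,\E(K)),\qquad\F_M=\operatorname{Hom}_\Pol(M,\C[[x]]).
$$
If $M$ is the quotient of $\Pol^q$ by the rows of a matrix $P$, these are the Fr\'echet spaces of smooth and of formal solutions of the system $P(D)u=0$. Taylor expansion at $0$ gives the Borel map $B:\E_M(K)\rightarrow\F_M$. Evaluation at $0$ identifies $\F_M$ with the space of all $\C$-linear forms on $M$. The \emph{characteristic varieties} of $M$ are the zero sets of its associated prime ideals.

Let $V\subseteq\C^n$ be an irreducible variety with coordinate ring $\C[V]$, and set
$$
V_R=\{\zeta\in V\,|\,h(\zeta)\leq R\},\qquad R>0.
$$
For $N\in\N$ we define
$$
\B_N(V)=\{Q\in\C[V]\,|\,Q\jz^{-N}\mbox{ is bounded on }V_R\mbox{ for each }R>0\}.
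$$
A \emph{model} of $V$ is a smooth projective variety $X$ with a birational morphism $\pi$ onto the closure $\overline V$ of $V$ in $\PP^n(\C)$. We denote by $H$ the pullback to $X$ of the hyperplane at infinity. Its multiplicity along a prime divisor $E$ is
\begin{equation}\label{multH}
\ord_EH=-\min(0,\ord_E\zeta_1,\ldots,\ord_E\zeta_n).
\end{equation}
A component $E$ of $H$ is \emph{visible} if, for some $R$, the Euclidean closure of $\pi^{-1}(V_R)$ meets $E$ in a Zariski dense subset of $E$. Let $Z_X$ be the sum of the remaining components of $H$.

An effective divisor $Z$ on $X$ has \emph{numerical dimension zero} if
$$
\sup_{j\in\N}\dim H^0(X,G+jZ)<\infty\qquad\mbox{for every divisor }G.
$$
This is Nakayama's condition $\kappa_\sigma(Z)=0$, and it depends only on the numerical class of $Z$ \cite[Chapter V]{Nakayama}; see also \cite{Boucksom}. The variety $V$ satisfies $(B_K)$ if it has a model $X$ for which $Z_X$ has numerical dimension zero. The following description in low dimensions is well known.

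\begin{lemma}\label{lowdim}
Let $Z$ be an effective divisor on $X$.
\begin{itemize}
\item[$(i)$] If $X$ is a curve, $Z$ has numerical dimension zero if and only if $Z=0$.
\item[$(ii)$] If $X$ is a surface, $Z$ has numerical dimension zero if and only if the intersection matrix of its components is negative definite.
\end{itemize}
\end{lemma}
\begin{proof}
$(i)$ Apply the Riemann-Roch theorem.

$(ii)$ Let the matrix be negative definite and let $0\neq f\in H^0(X,G+jZ)$. Write $G+\operatorname{div}f=C_+-C_-$, where $C_\pm$ are effective and have no common component. Then $C_-$ is supported on $Z$ and $-C_-^2\leq G\cdot C_-$. Hence $C_-\leq j_0Z$ with $j_0$ independent of $f$ and $j$, and so $f\in H^0(X,G+j_0Z)$.

If the matrix is not negative definite, the nef part $Z_+\leq Z$ in the Zariski decomposition of $Z$ is effective and non-zero. Let $\kappa$ be a canonical divisor and choose $A$ such that $A$ and $\kappa+2A$ are ample. By Kodaira vanishing and Riemann-Roch, $\dim H^0(X,\kappa+A+jZ_+)$ tends to infinity along those $j$ for which $jZ_+$ is integral.
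\end{proof}

Our main result reads as follows.

\begin{theorem}\label{main}
Let $M$ be a finitely generated $\Pol$-module and let $K$ be admissible. The following assertions are equivalent:
\begin{itemize}
\item[$(i)$] Each characteristic variety of $M$ satisfies $(B_K)$.
\item[$(ii)$] $B:\E_M(K)\rightarrow\F_M$ is surjective.
\item[$(iii)$] For each $\widehat u\in\F_M$ there are $r>0$ and $u\in\E_M(K_r)$ with $Bu=\widehat u$.
\item[$(iv)$] $\operatorname{Ext}^1_\Pol(M,\E^0(K))=0$.
\item[$(v)$] $\dim\B_N(V)<\infty$ for each $N\in\N$ and each characteristic variety $V$ of $M$.
\end{itemize}
\end{theorem}

Theorem \ref{intro} is the case $M=\Pol/(P)$, for which the group in $(iv)$ is the cokernel of $P(D)$ on $\E^0(K)$.

\begin{remark}
If $\dim_\C M=\infty$, then $B$ never has a continuous linear right inverse. Composing such a map with the supremum norm on $K_1$ would give a continuous norm on $\F_M\cong\C^\N$.
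\end{remark}

\section{Two tools from linear analysis}\label{sect-tools}
\subsection{Eidelheit's theorem}
The following result gives one of the standard proofs of Borel's theorem.

\begin{theorem}\cite[Theorem 26.27]{MV}\label{eidelheit}
Let $\mathscr X$ be a Fr\'echet space and let $\Lambda$ be a subspace of $\mathscr X'$ of at most countable dimension. The following assertions are equivalent:
\begin{itemize}
\item[$(i)$] Every linear form on $\Lambda$ is the evaluation at some element of $\mathscr X$.
\item[$(ii)$] For each continuous seminorm $p$ on $\mathscr X$, the space of all $\lambda\in\Lambda$ with $|\lambda|\leq Cp$ for some $C>0$ is finite dimensional.
\end{itemize}
\end{theorem}

\subsection{The fundamental principle}
Fix $r>0$. Let $PW_N$ be the space of entire functions $f$ such that, for some $C>0$,
\begin{equation}\label{pw}
|f(\zeta)|\leq C\jz^Ne^{h_r(\zeta)}
\end{equation}
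on $\C^n$, and put $PW=\bigcup_NPW_N$. By the Paley-Wiener-Schwartz theorem, each $f\in PW_N$ has the form $f(\zeta)=\nu(e_\zeta)$, where $\nu$ is a distribution of order at most $N+n+1$ supported in $K_r$. We use the following parts of the theory of Ehrenpreis, Malgrange and Palamodov. For $(i)$ and $(ii)$ see \cite{Ehrenpreis,Hansen} or \cite[Sections 7.6 and 7.7]{H3}, and for $(iii)$ see \cite{Nacinovich,BN}.

\begin{theorem}\label{fp}
Let $V$ be an irreducible variety whose ideal is generated by $P_1,\ldots,P_l$.
\begin{itemize}
\item[$(i)$] For each $N$ there is $N'$ such that every entire function satisfying an estimate \eqref{pw} on $V$ agrees on $V$ with an element of $PW_{N'}$.
\item[$(ii)$] Every element of $PW$ that vanishes on $V$ equals $\sum_jP_jg_j$ for suitable $g_j\in PW$.
\item[$(iii)$] $\E(K)$ is an injective $\Pol$-module.
\end{itemize}
\end{theorem}

\section{Spaces of polynomials with restricted growth on varieties}\label{sect-growth}
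Throughout this section $K$ is admissible and $V\subseteq\C^n$ is an irreducible variety. Our aim is to express the spaces $\B_N(V)$ in terms of divisors.

\begin{lemma}\label{tarski}
A function $Q\in\C[V]$ belongs to $\B_N(V)$ if and only if there are $C,k>0$ such that
\begin{equation}\label{polbound}
|Q(\zeta)|\leq C\jz^N(1+h(\zeta))^k,\qquad\zeta\in V.
\end{equation}
\end{lemma}
\begin{proof}
The estimate is clearly sufficient. If $Q\in\B_N(V)$, then $R\mapsto\sup_{V_R}|Q|\jz^{-N}$ is finite, non-decreasing and semialgebraic. It therefore grows at most polynomially \cite[Proposition 2.6.1]{BCR}.
\end{proof}

For a model $X$ of $V$ we set
$$
L_N(X)=\bigcup_{j\in\N}H^0(X,NH+jZ_X)\subseteq\C(V).
$$
This space consists of the regular functions $f$ on $\pi^{-1}(V)$ such that $\ord_Ef\geq-N\ord_EH$ for all visible $E$.

\begin{lemma}\label{easy}
For every model $X$ we have $\B_N(V)\subseteq L_N(X)$.
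\end{lemma}
\begin{proof}
Let $0\neq Q\in\B_N(V)$ and let $E$ be visible. Near each point of a non-empty Zariski open subset of $E$ we have $|Q|\asymp|w|^{\ord_EQ}$ and $\jz\asymp|w|^{-\ord_EH}$, where $w$ is a local equation of $E$. One of these points lies in the closure of some $\pi^{-1}(V_R)$. Hence $\ord_EQ\geq-N\ord_EH$.
\end{proof}

We call $X$ \emph{adapted} if $\B_N(V)=\C[V]\cap L_N(X)$ for all $N\in\N$.

\begin{proposition}\label{adapted}
The variety $V$ has an adapted model.
\end{proposition}
\begin{proof}
We may assume that $d=\dim V\geq1$.

STEP I: \emph{Real completions.} Let $\Gamma\subseteq\C^n\times\R=\R^{2n+1}$ be the graph of $h|_V$. Denote the last coordinate by $\eta$, and consider the real polynomials $\rho=1+|\zeta|^2$ and $\sigma=1+\eta^2$. The set $\Gamma$ is semialgebraic and each of its non-empty open subsets has dimension $2d$. Hence all irreducible components of its real Zariski closure have dimension $2d$.

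In each component we choose a non-empty smooth Zariski open subset $W$ on which $\rho$ and $\sigma$ are units, and on which each polynomial occurring in a fixed description of $\Gamma$ is a unit or zero. Then $U=\Gamma\cap W(\R)$ is a non-empty union of connected components of $W(\R)$. The finitely many sets $U$ cover $\Gamma$ up to a set of smaller dimension, so their union is dense in $\Gamma$.

By Hironaka's theorem, $W=Y\setminus\Sigma$, where $Y$ is a smooth projective variety over $\R$ and $\Sigma$ is a simple normal crossings divisor. The complexification $Y_\C$ is irreducible, and $U$ is Zariski dense in it. Thus $\zeta$ defines a rational map $Y_\C\dashrightarrow V$. This map is dominant because it is injective on the $2d$-dimensional set $U$. We regard $\C(V)$ as a subfield of $\C(Y_\C)$.

Call a component $F$ of $\Sigma$ \emph{adjacent} if it meets the closure $\overline U$ of $U$ in the compact manifold $Y(\R)$. Near a point of $\overline U$, the divisor $\Sigma$ is given by $y_1\cdots y_l=0$ in real coordinates, and $U$ contains one of the $2^l$ orthants. Therefore, if $F$ is adjacent, $\overline U$ contains a non-empty open subset of $F(\R)$. The complexification $F_\C$ is then irreducible, and every non-empty open subset of $F(\R)$ is Zariski dense in it. Put
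$$
a_F=-\min(0,\ord_F\zeta_1,\ldots,\ord_F\zeta_n),\qquad b_F=-\min(0,\ord_F\eta).
$$
Comparing sizes near a general real point of $F$, we obtain
\begin{equation}\label{orders}
\ord_F\rho=-2a_F,\qquad\ord_F\sigma=-2b_F.
\end{equation}

STEP II: \emph{Choice of the model.} Consider, for all the varieties $Y$, the finitely many adjacent $F$ with $a_F>0$ and $b_F=0$. The restriction $v_F$ of $\ord_F$ to $\C(V)$ is a non-trivial discrete valuation. The residue field of $\ord_F$ has transcendence degree $2d-1$ over $\C$. Its transcendence degree over the residue field of $v_F$ is at most that of $\C(Y_\C)$ over $\C(V)$, which is $d$. So the residue field of $v_F$ has transcendence degree $d-1$. By Zariski's lemma \cite[Lemma 2.45]{KM} and resolution of singularities, there is a single model $X$ on which each $v_F$ equals $c_F\ord_{E_F}$ for a prime divisor $E_F$ and some $c_F>0$. By \eqref{multH},
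\begin{equation}\label{aF}
c_F\ord_{E_F}H=a_F>0.
\end{equation}

We claim that $E_F$ is visible. The rational map $\varphi=\pi^{-1}\circ\zeta:Y_\C\dashrightarrow X$ is regular at the generic point of $F_\C$ and maps $F_\C$ dominantly to $E_F$. Choose a small non-empty open set $O\subseteq F(\R)$, contained in $\overline U$, whose closure avoids the other components of $\Sigma$ and the indeterminacy locus of $\varphi$. Since $b_F=0$, the function $\eta$ is bounded near $\overline O$, and $\eta=h(\zeta)$ on $U$. Hence $\varphi(O)$ lies in the closure of $\pi^{-1}(V_R)$ for some $R$. As $O$ is Zariski dense in $F_\C$, the set $\varphi(O)$ is Zariski dense in $E_F$. This proves the claim.

STEP III: \emph{The model is adapted.} By Lemma \ref{easy}, we only have to show that every $0\neq Q\in\C[V]\cap L_N(X)$ belongs to $\B_N(V)$. For large $k$ we have
\begin{equation}\label{ineq}
\ord_FQ+Na_F+kb_F\geq0\qquad\mbox{for all adjacent }F.
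\end{equation}
This is clear if $b_F>0$. If $a_F=0$, then $\ord_FQ\geq0$ because $Q$ is a polynomial in $\zeta$. In the remaining case, \eqref{ineq} follows from \eqref{aF} and the visibility of $E_F$.

The function $Q$ is regular on $W_\C$, and $\rho$ and $\sigma$ are units there. Near a point of $\overline U$, with coordinates as in STEP I and $F_j=\{y_j=0\}$, we thus obtain from \eqref{orders} that
$$
|Q|\rho^{-N/2}\sigma^{-k/2}\leq C\prod_{j=1}^l|y_j|^{\ord_{F_j}Q+Na_{F_j}+kb_{F_j}}.
$$
By \eqref{ineq} and the compactness of $\overline U$, the left-hand side is bounded on $U$. Since the union of the sets $U$ is dense in $\Gamma$, the estimate \eqref{polbound} follows.
\end{proof}

\begin{remark}\label{disjoint}
A model $X$ is certainly adapted if the closure of each $\pi^{-1}(V_R)$ is disjoint from $Z_X$. Indeed, for $f\in L_N(X)$ the function $|f|\jz^{-N}$ is locally bounded on $X\setminus Z_X$.
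\end{remark}

The link between numerical dimension zero and finite dimensional spaces of sections on the complement of a divisor, which we use next, appears in \cite{DiCerbo}.

\begin{corollary}\label{geometry}
The following assertions are equivalent:
\begin{itemize}
\item[$(i)$] $V$ satisfies $(B_K)$.
\item[$(ii)$] $\dim\B_N(V)<\infty$ for all $N\in\N$.
\item[$(iii)$] $Z_X$ has numerical dimension zero for every adapted model $X$.
\end{itemize}
\end{corollary}
\begin{proof}
$(i)\Rightarrow(ii)$ If $Z_X$ has numerical dimension zero, then $L_N(X)$ is an increasing union of spaces of bounded dimension. Now apply Lemma \ref{easy}.

$(ii)\Rightarrow(iii)$ Since $\pi$ is proper, the regular functions on $\pi^{-1}(V)$ form a finitely generated $\C[V]$-submodule of $\C(V)$. Hence some polynomial $g$, not identically zero on $V$, multiplies them into $\C[V]$. As $X$ is adapted, $gL_N(X)\subseteq\B_{N+\deg g}(V)$. So all the spaces $L_N(X)$ are finite dimensional. The divisor $H$ is big, being the pullback of an ample divisor under a birational morphism. Given a divisor $G$, Kodaira's lemma therefore provides $N$ such that $NH-G$ is linearly equivalent to an effective divisor. Then $\dim H^0(X,G+jZ_X)\leq\dim L_N(X)$ for all $j$.

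$(iii)\Rightarrow(i)$ This holds by Proposition \ref{adapted}.
\end{proof}

\section{Proof of the main theorem}\label{sect-main}
We first treat the module $M=\C[V]$.

\begin{proposition}\label{prime}
Let $V$ be an irreducible variety and let $M=\C[V]$.
\begin{itemize}
\item[$(i)$] If all $\B_N(V)$ are finite dimensional, then $B:\E_M(K)\rightarrow\F_M$ is surjective.
\item[$(ii)$] If $B:\E_M(K_r)\rightarrow\F_M$ is surjective for some $r>0$, then all $\B_N(V)$ are finite dimensional.
\end{itemize}
\end{proposition}
\begin{proof}
Let $P_1,\ldots,P_l$ generate the ideal of $V$, so that we are dealing with the system $P_1(D)u=\cdots=P_l(D)u=0$. Each $Q\in\C[V]$ defines a continuous functional $\lambda_Q(u)=Q(D)u(0)$ on the solution spaces. For $\zeta\in V$ the function $e_\zeta$ is a solution and $\lambda_Q(e_\zeta)=Q(\zeta)$. Hence $Q\mapsto\lambda_Q$ is injective. The surjectivity of $B$ is thus condition $(i)$ of Theorem \ref{eidelheit} for $\Lambda=\{\lambda_Q\,|\,Q\in\C[V]\}$.

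$(i)$ Suppose that $|\lambda_Q|\leq C\|\cdot\|_{r,N}$. Testing on $e_\zeta$, we see that $Q$ satisfies \eqref{pw} on $V$. By \eqref{compare}, $Q\in\B_N(V)$. So condition $(ii)$ of Theorem \ref{eidelheit} holds.

$(ii)$ Let $Q$ be a polynomial representing an element of $\B_N(V)$. By Lemma \ref{tarski} and \eqref{compare}, it satisfies \eqref{pw} on $V$. Moreover, $Q\in PW$ because $h_r\geq0$. Theorem \ref{fp} gives
$$
Q=g_0+\sum_{j=1}^lP_jg_j,\qquad g_0\in PW_{N'},\quad g_1,\ldots,g_l\in PW,
$$
with $N'$ independent of $Q$. Hence there are distributions $\nu_0,\ldots,\nu_l$ supported in $K_r$, with $\nu_0$ of order at most $N''=N'+n+1$, such that
$$
Q(D)\psi(0)=\nu_0(\psi)+\sum_{j=1}^l\nu_j(P_j(D)\psi),\qquad\psi\in C^\infty(\R^n).
$$
Let $\psi$ be an extension of $u\in\E_M(K_r)$. Then $P_j(D)\psi$ vanishes to infinite order on $K_r$, so the sum is zero \cite[Theorem 2.3.3]{H1}. Since $K_r$ is convex, $|\nu_0(\psi)|\leq C\|u\|_{r,N''}$ \cite[Theorem 2.3.10]{H1}. Thus every $\lambda_Q$ with $Q\in\B_N(V)$ is bounded with respect to the same seminorm, and Theorem \ref{eidelheit} shows that $\dim\B_N(V)<\infty$.
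\end{proof}

The passage to general modules is a standard argument (cf.\ \cite{Nacinovich,BN}).

\begin{lemma}\label{reduction}
The map $B:\E_M(K)\rightarrow\F_M$ is surjective if and only if the same is true with $M$ replaced by $\C[V]$ for each characteristic variety $V$ of $M$.
\end{lemma}
\begin{proof}
Let $\mathscr C$ be the class of finitely generated modules whose Borel map is surjective. It is closed under taking submodules, because a linear form on a submodule extends to the whole module. Since $M$ contains a copy of $\Pol/\mathfrak p$ for each associated prime $\mathfrak p$, this proves the necessity.

The class $\mathscr C$ is also closed under extensions. Indeed, let $M'$ and $M/M'$ belong to $\mathscr C$ and let $\widehat u\in\F_M$. Choose an element of $\E_{M'}(K)$ with Taylor series $\widehat u|_{M'}$, and extend it to $u\in\E_M(K)$ by Theorem \ref{fp}$(iii)$. Then $\widehat u-Bu$ factors through $M/M'$ and hence lies in the range of $B$.

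Now suppose that $\Pol/\mathfrak p\in\mathscr C$ for all associated primes $\mathfrak p$ of $M$. By primary decomposition, $M$ embeds into a finite direct sum of modules, each of which has one of these primes as its only associated prime. So we may assume that $M$ has a single associated prime $\mathfrak p$. The submodules $M_j=\{f\in M\,|\,\mathfrak p^jf=0\}$ form a finite filtration of $M$. Elements outside $\mathfrak p$ are non-zero-divisors on $M$, so $M_j/M_{j-1}$ is torsion free over $\Pol/\mathfrak p$. It therefore embeds into a finite direct sum of copies of $\Pol/\mathfrak p$. Hence $M\in\mathscr C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The equivalence $(i)\Leftrightarrow(v)$ is contained in Corollary \ref{geometry}, and $(ii)\Rightarrow(iii)$ follows by restriction.

$(v)\Rightarrow(ii)$ Combine Proposition \ref{prime}$(i)$ with Lemma \ref{reduction}.

$(iii)\Rightarrow(v)$ The Fr\'echet space $\F_M$ is the union of the subspaces $B(\E_M(K_{1/j}))$, $j\geq1$. By Baire's theorem one of them is non-meagre, and by the open mapping theorem it equals $\F_M$. Now apply Lemma \ref{reduction} to $K_{1/j}$ and use Proposition \ref{prime}$(ii)$.

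$(ii)\Leftrightarrow(iv)$ By Borel's theorem, the sequence of $\Pol$-modules
$$
0\longrightarrow\E^0(K)\longrightarrow\E(K)\longrightarrow\C[[x]]\longrightarrow0
$$
is exact. As $\E(K)$ is injective, $\operatorname{Ext}^1_\Pol(M,\E^0(K))$ is the cokernel of $B$.
\end{proof}

\section{Explicit criteria}\label{sect-explicit}
We begin with two results in which the origin may be a boundary point. A curve has only one model, so the first is immediate from Theorem \ref{intro} and Lemma \ref{lowdim}$(i)$.

\begin{corollary}\label{plane}
Let $n=2$. The map \eqref{borel} is surjective if and only if each branch at infinity of the curve $\{P=0\}$ contains a sequence tending to infinity on which $h$ is bounded.
\end{corollary}

\begin{example}
For the heat equation $u_t=u_{xx}$ on $K=\{t\leq-|x|^p\}$, with $p\geq1$ rational, the Borel map is surjective if and only if $p\leq2$. The exponential solutions are $e^{sx+s^2t}$ with $s=a+ib\in\C$, and there is one branch at infinity. If $p\leq2$, then $t\leq-x^2$ on $K_1$, so $h\leq1/4$ for real $s$. If $p>2$, the points $(0,-1)$ and $(\pm|a|^{-2/p},-a^{-2})$ give $h\geq b^2-a^2$ and, for large $|a|$, $h\geq|a|^{1-2/p}-1$. Hence $h\to\infty$ as $s\to\infty$.
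\end{example}

\begin{corollary}
Let $n\geq2$ and let $P$ be elliptic and non-constant. The map \eqref{borel} is surjective if and only if $0$ is a boundary point of $K$.
\end{corollary}
\begin{proof}
We may assume that $P$ is irreducible, with zero set $V$. If $0$ is an interior point, each $V_R$ is bounded, so $\B_0(V)=\C[V]$ is infinite dimensional.

Otherwise we may assume that $K\subseteq\{x_n\geq0\}$. Then $h(\zeta',\zeta_n)=0$ whenever $\zeta'$ is real and $\im\zeta_n\geq0$. Let $Q\in\B_N(V)$ and $\xi'\in\R^{n-1}\setminus\{0\}$. The roots of $P(t\xi',\cdot)$ are given at $t=\infty$ by Puiseux series $\tau(t)=\lambda t+o(t)$ with $\im\lambda\neq0$. Each of them has positive imaginary part either as $t\to+\infty$ or as $t\to-\infty$. So each Puiseux series $Q(t\xi',\tau(t))$ has degree at most $N$.

The $j$-th elementary symmetric function of the values of $Q(\zeta',\cdot)$ at the roots of $P(\zeta',\cdot)$ is a polynomial in $\zeta'$, and it follows that its degree is at most $jN$. Hence $|Q|\leq C\jz^N$ on all of $V$. Thus $\B_N(V)$ lies in the finite dimensional space $H^0(X,NH)$, where $X$ is any model.
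\end{proof}

From now on $K=\R^n$, so that $h(\zeta)=|\im\zeta|$.

\begin{proof}[Proof of Corollary \ref{principal}]
Suppose first that $T$ is non-constant and $\deg S\leq1$. For large $\zeta$ with $|\im\zeta|\leq R$ we have $|T(\zeta)|\geq c|\zeta|^{\deg T}$. If $\deg S=0$, the sets $V_R$ are therefore bounded for every component $V$ of $\{P=0\}$. If $\deg S=1$, then $S$ is bounded on these sets. In that case $S$ is non-constant on some component $V$, since otherwise $P$ would be a polynomial in $S$. In both cases $\B_0(V)$ is infinite dimensional for some $V$.

It remains to prove surjectivity in the other cases. Let $Q$ be a polynomial of degree $k>2N$ such that $Q\jz^{-N}$ is bounded on $\{P=0,\ |\im\zeta|\leq R\}$ for each $R$. We claim that $P_m$ divides the leading form $Q_k$. The claim implies that every polynomial with this growth is congruent modulo $P$ to one of degree at most $2N$. If $V$ is the zero set of an irreducible factor $P'$ of $P$, multiplication by $P/P'$ embeds $\C[V]$ into $\Pol/(P)$. By the claim, it maps $\B_N(V)$ into the classes of polynomials of degree at most $2(N+m)$. So $\dim\B_N(V)<\infty$, as required.

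To prove the claim, put $\widetilde P(t,\zeta)=t^mP(\zeta/t)$, $\widetilde Q(t,\zeta)=t^kQ(\zeta/t)$, and
$$
W=\{\widetilde P=0\}\subseteq\C^{n+1},\qquad\Theta=\{\theta\in\C^n\,|\,S(\theta)=0,\ dP_m(\theta)\neq0\}.
$$
The real points are Zariski dense in $\{S=0\}$ \cite[Theorem 4.5.1]{BCR}. In particular, $S$ and $T$ are coprime, and $\Theta$ is dense in $\{S=0\}$. Near $\{0\}\times\Theta$ the set $W$ is a manifold on which $t$ is a coordinate. The order of vanishing of $\widetilde Q|_W$ along a component of $\{0\}\times\Theta$ is attained on a non-empty Zariski open subset, hence at a real point $(0,\theta)$. There is a curve $(t,\theta+O(t))$ in $W$, and for small $t>0$ the points $(\theta+O(t))/t$ are zeros of $P$ with bounded imaginary part. So $\widetilde Q=O(t^{k-N})$ on this curve. Consequently,
\begin{equation}\label{divisible}
\widetilde Q/t^{k-N}\mbox{ is holomorphic on $W$ near }\{0\}\times\Theta.
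\end{equation}
In particular, $Q_k=\widetilde Q(0,\cdot)$ is divisible by $S$. This proves the claim when $T$ is constant.

Now assume the hypotheses of $(ii)$ and $\deg S\geq2$. Let $\theta$ satisfy $S(\theta)=T(\theta)=0$ and $P_{m-1}(\theta)\neq0$. Since $\widetilde P=ST+t(P_{m-1}+O(t))$, the set $W$ is a graph $t=\phi(\zeta)$ near $(0,\theta)$, where $\phi$ is a holomorphic multiple of $ST$. Put $q(\zeta)=\widetilde Q(\phi(\zeta),\zeta)$. By \eqref{divisible}, $q/S^{k-N}$ is holomorphic outside an analytic set of codimension at least two, and hence near $\theta$. Moreover, $q-Q_k$ is a multiple of $\phi$. Thus $Q_k$ belongs to the ideal $(T,S^{k-N})$ in the analytic local ring at $\theta$, and so also in the algebraic one.

This ideal is a complete intersection, so it has no embedded components. By hypothesis, each of its components contains a point $\theta$ as above. Therefore $Q_k\in(T,S^{k-N})$ in $\Pol$. Since $\deg S^{k-N}\geq2(k-N)>k$, the form $Q_k$ is divisible by $T$, and hence by $ST$.
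\end{proof}

In three variables the intersection matrix also settles cases in which $P_{m-1}$ does vanish on part of $\{S=T=0\}$. Let $P_m=ST$ be as in Corollary \ref{principal}, and suppose that $S$ and $T$ define smooth plane curves that meet transversally. By the Morse lemma with a parameter, the projective closure of $\{P=0\}$ has near each intersection point $p$ an equation $uv=t^{k_p}$, where $\{t=0\}$ is the plane at infinity. Here $1\leq k_p\leq\infty$ and $t^\infty=0$. We have $k_p=1$ exactly when $P_{m-1}(p)\neq0$.

\begin{corollary}
Let $n=3$ and let $P$ be irreducible. Suppose that $S$ and $T$ are irreducible and define smooth curves that meet transversally. Then \eqref{borel} is surjective if and only if $\sum_p1/k_p>\deg T$.
\end{corollary}
\begin{proof}
Let $X$ be the minimal resolution of the normalization of $\overline V$, where $V=\{P=0\}$. The divisor $H$ is reduced. It consists of the strict transforms $C_S$ and $C_T$ of the two curves and, for each $p$ with $k_p<\infty$, a chain of $k_p-1$ curves of self-intersection $-2$ joining them. If $k_p=\infty$, the curves $C_S$ and $C_T$ are disjoint over $p$.

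The curves $(t,\theta+O(t))$ from the preceding proof, with $\theta$ in a compact arc of real points, show that $C_S$ is visible. All limit points of $V_R$ at infinity are real, so they do not lie on $\{T=0\}$. Hence $Z_X$ is the sum of $C_T$ and the chains, and $X$ is adapted by Remark \ref{disjoint}.

From $H\cdot C_T=\deg T$ we get $C_T^2=\deg T-\#\{p\,|\,k_p<\infty\}$. The intersection matrix of the chains is negative definite, and its Schur complement in that of $Z_X$ equals
$$
C_T^2+\sum_{k_p<\infty}\frac{k_p-1}{k_p}=\deg T-\sum_p\frac1{k_p}.
$$
Lemma \ref{lowdim}$(ii)$, Corollary \ref{geometry} and Theorem \ref{intro} complete the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ternary}]
Let $V=\{P=0\}$. The space $\B_N(V)$ is invariant under real dilations, so it is spanned by forms. By homogeneity, a form $Q$ of degree $k>N$ belongs to it if and only if
$$
|Q(\zeta)|\leq C|\zeta|^N|\im\zeta|^{k-N},\qquad\zeta\in V.
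$$
If $\theta$ ranges over a bounded set and has a component equal to $1$, then $|\im\theta|\leq C|\im(\lambda\theta)|$ for all $\lambda\in\C$ with $|\lambda|=1$. Since the normalization of the projective curve is compact, the above estimate is therefore equivalent to
\begin{equation}\label{branch}
Q(\theta(s))=O(|\im\theta(s)|^{k-N})\qquad\mbox{at every branch }b.
\end{equation}

Let $\sum_b\mu(b)>m$. If $Q$ satisfies \eqref{branch} and is non-zero on $V$, then $\ord_bQ\geq(k-N)\mu(b)$ for all $b$. B\'ezout's theorem gives $km\geq(k-N)\sum_b\mu(b)$. This bounds $k$ in terms of $N$, so $\dim\B_N(V)<\infty$.

Let $\sum_b\mu(b)\leq m$. Then at most $m$ branches have a real centre. Take $N=m$ and $k>m$. Condition \eqref{branch} holds as soon as $\ord_bQ>(k-m)\mu(b)$ at each of these branches, which amounts to at most $(k-m)m+m$ linear conditions. The space of forms of degree $k$ modulo $P$ has dimension $km-m(m-3)/2$, and this exceeds $(k-m)m+m$ by $m(m+1)/2$. Hence $\B_m(V)$ contains a non-zero form of every degree $k>m$. In both cases the assertion follows from Theorem \ref{main}.
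\end{proof}

\end{document}
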